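# Planar tight spans and Manhattan embeddings in linear time per point: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eppstein showed that a planar tight span, and an isometric embedding in the Manhattan plane, can be maintained in linear time per inserted point. We give a short proof of both results, working directly with the inequalities that define the tight span. A new point attaches along the set reached by walking downhill from the peaks of its distance function, and one formula gives everything that is added. Manhattan embedding then reduces to two-colouring the edges.

## 1. Introduction

Call the tight span $T(X)$ of a finite metric space *planar* if it is homeomorphic to a subset of the plane. As in [5], exact arithmetic has unit cost.

**Theorem (Eppstein [5]).** *Let the points of a metric space arrive one at a time, each with its distances to the earlier points. There is a deterministic algorithm that spends $O(n)$ worst-case time on the $n$th point and, for the set $X$ of the first $n$ points, does the following.*

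**(A)** *It decides whether $T(X)$ is planar. If so, it represents $T(X)$ by a complex of $O(n)$ vertices, edges and $\ell_1$ rectangles. The distance from any point of a given cell to any point of $X$ can then be found in constant time.*

**(B)** *It decides whether $X$ embeds isometrically in $\ell_1^2$, and if so finds an embedding.*

*The total time is therefore $O(n^2)$, the size of the input.*

**Previous work.** For (B), Bandelt and Chepoi [1] gave a six-point criterion, and Edmonds [4] gave an $O(n^2\log^2 n)$ algorithm. Catusse, Chepoi and Vaxès [2] gave a direct $O(n^2)$ algorithm, which is not incremental and does not give (A).

The only proof of (A), or of the incremental form of (B), that I know is the original one. It has 21 lemmas and rests on the hyperconvexity of Manhattan orbifolds, the main theorem of a separate paper [6].

**What is new.** The contribution is a simpler proof, with three main changes.

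* We never have to prove that a complex is hyperconvex. A minimisation argument finds all new points explicitly (Lemmas 5 and 6). Orbifolds and the Gauss–Bonnet theorem are not needed.
* A downhill graph search finds the attaching path. This replaces weak and strong attachment points, good and usable paths, and the search through the block tree.
* One colouring rule replaces the eight embeddability conditions of [5] and the case analysis of hinges.

The auxiliary results of [5] about abstract complexes are neither used nor reproved.

From [5] we keep the incremental scheme, the four representative sites of a rectangle, the staircase shape of the added region, and the potential argument for the size. The graph of tight pairs is due to Dress [3]. Moves along its stable sets, and the role of $K_{2,3}$, are familiar from the work of Hirai [7] and Karzanov [9].

## 2. Directions

Assume $|X|\ge2$, and call the elements of $X$ *sites*. A vector $z\in\mathbb R^X$ is *feasible* if $z(x)+z(y)\ge d(x,y)$ for all sites $x,y$, including $x=y$. If equality holds, $x$ and $y$ are *tight* at $z$.

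The tight span $T(X)$ is the set of minimal feasible vectors, with the sup norm. Equivalently, it consists of the feasible vectors at which every site has a tight partner. A site $x$ is identified with $d(x,\cdot)$. Besides elementary topology, we use only these standard facts [3, 8, 10].

* **(F1)** $T(X)$ is a compact, contractible, geodesic polyhedron, and $z(x)=\|z-x\|$ on it. Every feasible vector dominates a point of $T(X)$.
* **(F2)** $T(X)$ and $\ell_1^2$ are *hyperconvex*: closed balls $B(p_i,r_i)$ with $\|p_i-p_j\|\le r_i+r_j$ have a common point. An isometric embedding of a finite space $Y$ in a hyperconvex space extends to an isometric embedding of $T(Y)$.
* **(F3)** For $z,w\in T(X)$, we have $\|z-w\|=\max_x\,(z(x)-w(x))$.

A set of sites is *stable* at $z\in T(X)$ if it contains no tight pair. (A site that is tight with itself equals $z$, and is tight with all sites.) A *direction* at $z$ is a maximal stable set. Let $\chi_A$ be $-1$ on $A$ and $+1$ elsewhere. Then

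$$z+\varepsilon\chi_A\in T(X)\text{ for all small }\varepsilon>0\iff A\text{ is a direction at }z .$$

Indeed, this move stays feasible exactly when $A$ is stable. The pairs that remain tight are those with one member in $A$, so every site keeps a partner exactly when $A$ is maximal.

Thus a direction is a way to move, and its elements are the sites being approached. Two distinct directions *meet* if they share a site.

**Lemma 1.** *If $T(X)$ is planar, then at each point $z$:*

1. *each site lies in at most two directions;*
2. *no three directions pairwise meet;*
3. *if $A$ and $B$ meet, then $z+\alpha\chi_A+\beta\chi_B\in T(X)$ for all small $\alpha,\beta\ge0$;*
4. *no direction meets three others.*

*Proof.* Recall that three discs glued along a common boundary arc do not embed in the plane.

(1) Suppose $x\in A_1\cap A_2\cap A_3$, and put $z_i=z+\varepsilon\chi_{A_i}$ for a small $\varepsilon$. By (F2), some point $w$ is within $\varepsilon$ of each $z_i$ and within $z(x)-2\varepsilon$ of $x$. In units of $\varepsilon$, the set $Y=\{z,w\}\cup\{z_1,z_2,z_3\}$ then has the graph metric of $K_{2,3}$. For each $i$, the space $T(Y)$ contains the triangle of vectors

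$$f(z)=t,\quad f(w)=2-t,\quad f(z_i)=1-r,\quad f(z_j)=1+r\ \ (j\ne i),$$

where $0\le r\le\min(t,2-t)$. The three triangles share the side $r=0$, and they embed in $T(X)$ by (F2). This contradicts planarity.

(2) Pick a site in each of the three intersections. These sites form a stable set, so they lie in a common direction. One of them then violates (1).

(3) The vector is feasible by convexity. A tight pair stays tight if each of $A$ and $B$ contains exactly one of its members. Every site belongs to such a pair:

* a site in $A\cap B$ has all its partners outside $A\cup B$;
* a site in $A\setminus B$ has a partner in $B\setminus A$ by maximality of $B$, and symmetrically;
* a site $x\notin A\cup B$ has a partner in $A\cap B$, since otherwise $(A\cap B)\cup\{x\}$ lies in a third direction, contrary to (1).

(4) Otherwise (3) gives three squares with a common side. By (1), the coordinates in the three intersections distinguish the squares away from that side. ∎

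## 3. Rectangular complexes

A *rectangle* is a set $R\subseteq T(X)$ with a *frame* of four sites $a,a',b,b'$ such that:

* the pairs $aa'$ and $bb'$ are tight throughout $R$;
* the coordinates $\xi=(z(a)+z(b))/2$ and $\eta=(z(a)-z(b))/2$ map $R$ isometrically onto a nondegenerate axis-parallel rectangle in $\ell_1^2$.

A function on $R$ is *separable* if it is the sum of a convex function of $\xi$ and a convex function of $\eta$, each with slopes $\pm1$.

**Lemma 2.** *If $T(X)$ is planar, then for every rectangle $R$ and site $x$,*

$$z(x)=\max_{c\,\in\,\text{frame}}\bigl(d(x,c)-z(c)\bigr)\qquad(z\in R),\tag{1}$$

*and this function is separable.*

*Proof.* By continuity it suffices to consider interior points. There the only tight pairs within the frame are $aa'$ and $bb'$, since every other sum can be decreased inside $R$. If $x$ were tight with no frame site, the stable sets $\{x,a,b\}$, $\{x,a,b'\}$ and $\{x,a',b\}$ would put $x$ in three directions. This proves (1).

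If $x$ is tight with both $a$ and $a'$, it is also tight with $b$. Otherwise $\{b,a\}$, $\{b,a'\}$ and $\{b,x\}$ would put $b$ in three directions. So the maximum in (1) has no crease segment between the terms of $a$ and $a'$, and likewise none between those of $b$ and $b'$. The four terms have the form $\pm\xi\pm\eta+\text{const}$, so all remaining creases are axis-parallel. This gives separability. ∎

A *complex* is a finite cell decomposition of $T(X)$ whose 2-cells are rectangles and in which every site is a vertex. A side of a rectangle may consist of several edges. An edge on no rectangle is a *bridge*. Each bridge also has a frame: a pair $aa'$ that is tight throughout it, with $z(a)$ an isometric coordinate.

**Lemma 3.** *In a planar complex:*

1. *Each coordinate is affine with slope $\pm1$ on a bridge, and formula (1) holds there.*
2. *The directions are the moves along an edge or parallel to a side of a rectangle. Two directions meet exactly when they are perpendicular in a rectangle.*
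3. *(Sliding.) During a sufficiently short move from $z$ in direction $C$, the directions meeting $C$ stay the same and stay in the same rectangles.*
4. *Any two points are joined by a geodesic consisting of finitely many moves along directions.*

*Proof.* (1) At an interior point of a bridge there are at most two directions. They cover $X$, they separate $a$ from $a'$, and they are disjoint by Lemma 1(3). So they are complementary, and each site is tight with $a$ or $a'$.

(2) By separability, a rectangle is, near any of its points $z$, a union of quadrants $\{z+\alpha\chi_A+\beta\chi_B\}$ in which $A$ and $B$ share a frame site. The only $\pm1$ vectors in such a quadrant are $\chi_A$ and $\chi_B$. Conversely, if $A'$ and $B'$ meet, then by Lemma 1(3) the diagonal $\chi_{A'}+\chi_{B'}$ lies in some quadrant. The frame coordinates show that it equals $\chi_A+\chi_B$. Hence $A\cap B=A'\cap B'$, and $\{A,B\}=\{A',B'\}$ by Lemma 1(1).

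(3) Each rectangle contains either the whole short move or no point of it other than $z$. Apply separability.

(4) Take any geodesic. Repeatedly pass to its last point in a closed cell containing the current point, using axis-parallel moves in that cell. Each cell is used at most once. ∎

From now on, paths in a planar complex consist of finitely many such moves. By part (4), the metric obtained by gluing the cells is the metric of $T(X)$. By Lemma 1(2), interior vertices have total angle at least $2\pi$. So a planar complex is a rectangular complex in the sense of [5], and formula (1) answers distance queries in constant time.

## 4. Adding a site

Let $K=T(X)$ be a planar complex, let $s$ be a new site, and let $T'=T(X\cup\{s\})$. Put

$$h(z)=\max_{x\in X}\bigl(d(s,x)-z(x)\bigr)\qquad(z\in K).$$

The function $h$ is 1-Lipschitz and satisfies $h(x)=d(s,x)$ on $X$. It is nonnegative, by the triangle inequality applied to $s$ and any tight pair. So $z\mapsto(z,h(z))$ embeds $K$ isometrically in $T'$, and we regard $K$ as a subset of $T'$.

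*Throughout this section, assume that $h$ is separable on every rectangle of $K$.* By Lemma 2, this holds whenever $T'$ is planar. On bridges, $h$ is always convex.

A direction of $K$ *descends* if $h$ decreases along it. A *peak* is a point of $K$ with two descending directions that are disjoint as subsets of $X$. For $g,z\in T'$, say that $g$ is *below* $z$ if $g(s)=z(s)-\|z-g\|$. This relation is transitive. Define

$$P=\{z\in K: z\text{ is below some peak}\}.$$

If there is no peak, let $P$ consist of one minimum point of $h$. In both cases, $P$ contains every point of $K$ that is below one of its points.

**Lemma 4.** *Suppose $x\in X$ is not tight with $s$ at $z\in K$. Then $x$ lies in a descending direction at $z$, or $z$ is strictly below a peak that lies on a geodesic from $z$ to $x$. In particular, if $z\in P$, then one can move from $z$ towards $x$ within $P$.*

*Proof.* Follow a geodesic in $K$ from $z$ to $x$. Call a point *good* if some descending direction there contains $x$. Good points exist, since otherwise $h$ increases all the way and $d(s,x)=h(z)+z(x)$.

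A direction containing $x$ equals or meets the forward direction. So, by sliding and the separability of $h$, there is a first good point $m$. Let $B\ni x$ descend at $m$.

If $m\ne z$, then $h$ increases from $z$ to $m$. The backward direction $A$ at $m$ therefore descends, and $x\notin A$. If $A$ met $B$, sliding $B$ backwards would give an earlier good point. So $m$ is a peak. ∎

For $z\in K$ and $0\le t\le h(z)$, define a feasible vector $z^t$ by

$$z^t(s)=t,\qquad z^t(x)=\max\bigl(z(x),\,d(s,x)-t\bigr).\tag{2}$$

Note that $\|z^t-z\|=h(z)-t$. A site that is tight with $s$ at $z$ remains so at $z^t$.

**Lemma 5.** *Every $g\in T'\setminus K$ satisfies $z\le g$ on $X$ for some $z\in P$. For each such $z$, we have $g=z^t$ with $t=g(s)<h(z)$.*

*Proof.* Let $Z=\{z\in K: z\le g\text{ on }X\}$, which is compact and nonempty by (F1). Each $z\in Z$ has $h(z)>t$, since otherwise minimality gives $g=z$. Also $z^t\le g$, so $z^t=g$.

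Choose $z\in Z$ minimising $h$, and suppose $z\notin P$. Since $z$ is not a peak, its descending directions pairwise meet, so there are at most two. By Lemma 4, a site $x$ in none of them is tight with $s$, and therefore

$$z(x)=d(s,x)-h(z)<d(s,x)-t\le g(x).$$

If there is one descending direction $A$, move slightly along $\chi_A$. If there are two, $A$ and $B$, move along $\chi_A+\chi_B$. Only coordinates with $z(x)<g(x)$ increase, so we stay in $Z$ while $h$ decreases. This contradicts the choice of $z$.

If there is no descending direction, all sites are tight with $s$. Then (F3) gives $h(w)=h(z)+\|z-w\|$ for all $w\in K$. So $z$ is below every point of $P$, and $z\in P$ after all. ∎

Now suppose that $P$ is a geodesic $(z_\theta)_{0\le\theta\le L}$ parametrised by length, possibly with $L=0$. Put

$$H(\theta)=h(z_\theta),\qquad G(\theta)=\max\bigl(H(0)-\theta,\ H(L)-L+\theta\bigr).$$

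Then $G\le H$. The function $G$ attains its minimum $\lambda=(H(0)+H(L)-L)/2\ge0$ at a unique $\theta_0\in[0,L]$. In the $\ell_\infty$ plane, let

$$D=\{(\theta,t):G(\theta)\le t\le H(\theta)\}\ \cup\ \bigl(\{\theta_0\}\times[0,\lambda]\bigr).$$

This is a staircase region, tilted by $45^\circ$, standing on a vertical *stem*.

**Lemma 6.** *If $P$ is a geodesic, then $\Psi(\theta,t)=z_\theta^t$ is an isometric embedding of $D$, and*

$$T'=K\cup\Psi(D),\qquad K\cap\Psi(D)=P.$$

*Proof.* *Isometry.* By (F3), choose $a\in X$ with $z_L(a)-z_0(a)=L$. Let $a'\in X$ be tight with $a$ at $z_L$. Then $z_\theta(a)=z_0(a)+\theta$, and $aa'$ is tight all along $P$. For $t\ge G(\theta)$,

$$d(s,a)-t\le H(0)+z_0(a)-t\le z_\theta(a).$$

So (2) leaves coordinate $a$ unchanged, and symmetrically leaves $a'$ unchanged. The map $\Psi$ is 1-Lipschitz by (2), and the coordinates $a$ and $s$ show that it is isometric. (If one of the two points is on the stem, coordinate $s$ suffices.)

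*$T'\setminus K\subseteq\Psi(D)$.* Given $g\in T'\setminus K$, use Lemma 5 to choose $\theta$ closest to $\theta_0$ with $z_\theta\le g$ on $X$. Then $g=z_\theta^t$. If $\theta=\theta_0$, we are done.

Otherwise, by symmetry, let $\theta<\theta_0$. Some coordinate $x$ with $z_\theta(x)=g(x)$ must increase just after $\theta$. Walk backwards along $P$ while this coordinate decreases, stopping at $\theta^*\le\theta$. This is a local minimum of the coordinate on $P$, so $x$ is tight with $s$ there by Lemma 4. Hence

$$t\ \ge\ d(s,x)-z_\theta(x)\ =\ H(\theta^*)-(\theta-\theta^*)\ \ge\ H(0)-\theta\ =\ G(\theta).$$

*$\Psi(D)\subseteq T'$.* Given $(\theta,t)\in D$, choose $g\in T'$ with $g\le\Psi(\theta,t)$. Coordinates in tight pairs cannot be lowered, so $g(s)=t$. If $g\in K$, then (F3) gives $\|g-z_\theta\|\le H(\theta)-t$, so $g$ is below $z_\theta$ and lies in $P\subseteq\Psi(D)$. In every case, therefore, $g=\Psi(\theta',t)$ for some $(\theta',t)\in D$. If $t\le\lambda$, then $\theta'=\theta_0=\theta$. Otherwise the tight pair $aa'$ forces $\theta'=\theta$.

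Finally, if $z_\theta^t\in K$, then minimality on $X$ gives $z_\theta^t=z_\theta$. ∎

**Lemma 7.** *If $T'$ is planar and there is a peak, then all peaks are vertices, and $P$ is a geodesic contained in the edges of $K$.*

*Proof.* We apply Lemma 1 in $T'$. There, the descending directions of $K$ acquire the element $s$. Call a direction of $T'$ *new* if it contains $s$ and does not run along $K$.

*Step 1: each peak has two unbranched arms.* Let $m$ be a peak, with disjoint descending directions $A,B\subseteq X$. Every $x\in A$ is tight with every $y\in B$, since otherwise $\{x,y,s\}$ would put $s$ in a third direction. Thus no direction of $K$ meets both $A$ and $B$, so these cannot be the two normals at an interior point of an edge. As $h$ is convex on cells, $m$ is a vertex.

Fix any $y\in B$. Take a descending path in $K$ that starts along $A$ and ends at $w\ne m$. It is a geodesic. By (F3), some coordinate $x\in X$ decreases all along it, so $x\in A$. Since $xy$ is tight at $m$, coordinate $y$ increases all along the path.

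Consequently $y$ and $s$ are still not tight at $w$, and some direction of $T'$ at $w$ contains both. This direction is new. Otherwise we could prolong the descending path with coordinate $y$ decreasing, which we have just excluded.

This new direction meets the backward direction of the path in $y$, and meets any descending direction in $s$. By Lemma 1(1), $w$ has at most one descending direction in $K$. Hence the points of $K$ below $m$ form two unbranched paths, the *arms* of $m$, and these contain no other peak.

*Step 2: $P$ lies in the edges and has degrees at most two.* At a point of $P$ other than a peak, every direction along $P$ meets a new direction, by Step 1. There are at most two new directions, and if there are two, they meet each other. By Lemma 1(4), at most two directions run along $P$.

Inside a rectangle, a direction along $P$ would meet two perpendicular directions as well as a new one. Lemma 1(4) excludes this too.

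*Step 3: $P$ is connected.* Let $J$ be the set of points of $T'$ below some peak. It is a compact polyhedron. It is connected, because it contains every geodesic from one of its points to $s$. We have $K\cap J=P$, and $K\cup J=T'$ by Lemma 5. Since $K$ and $J$ are connected and $H_1(T')=0$, the Mayer–Vietoris sequence shows that $P$ is connected.

*Step 4: $P$ is a geodesic.* We now know that $P$ is a path or a cycle, made of arms joined end to end. Traverse it from the bottom of an arm, starting at an end of $P$ if there is one. By (F3), some coordinate $y\in X$ increases along the first arm. Suppose it first starts to decrease at $w$, so that both directions along $P$ at $w$ contain $y$.

* The point $w$ is not a peak, because the two directions at a peak share no site of $X$.
* It is not interior to an arm, because the two directions and the new direction of Step 1 would pairwise meet.
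* It is not the bottom of an arm. At the preceding peak, $y$ lay in the backward direction, so Step 1 would put $y$ in a third, new direction at $w$.

So coordinate $y$ increases at unit rate throughout. Thus $P$ is not a cycle, and it is a geodesic. ∎

## 5. The algorithm: proof of (A)

Start with one bridge joining the first two sites. Each rectangle and bridge stores its frame and the frame coordinates of its vertices. Since $K\subseteq T'$, a nonplanar tight span stays nonplanar, so a rejection is final. Insert $s$ as follows.

**1. Compute $h$.** We prescribe its values and then verify them.

* At a site $x$, prescribe $d(s,x)$.
* On a rectangle, prescribe the right side of (1), with $s$ in place of $x$.
* Call a vertex *labelled* if it has now received a value. The bridges form a forest, since $K$ is contractible. At a point $z$ of this forest, prescribe the maximum, over labelled vertices $u$ in its tree, of the value at $u$ minus the length of the tree path from $u$ to $z$. Two sweeps of each tree compute these maxima.

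Reject unless the prescriptions agree wherever they overlap and are separable on each rectangle.

If $T'$ is planar, every prescription equals $h$ and the test passes. On rectangles this is Lemma 2. For $z$ on a bridge, follow a geodesic to a site tight with $s$. At the first labelled vertex $u$ we have $h(z)=h(u)-\|z-u\|$, and no other labelled vertex gives more because $h$ is 1-Lipschitz.

Conversely, suppose the test passes. Every prescription is at most $h$. Together they define a 1-Lipschitz function equal to $d(s,\cdot)$ on $X$, and any such function is at least $h$. So we have computed $h$. By recording where each maximum came from, we also know a site tight with $s$ at each point.

(The sweeps are needed, because the two-site formula for bridges in [5] can fail for a new site. If $a,m,b,s$ are the consecutive corners of a unit square, the frame $ab$ gives $h(m)=0$ instead of $2$.)

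**2. Find $P$.** Inspect the directions at each vertex and the normals to each edge. Reject if some peak is not a vertex.

If there is no peak, make a minimum point of $h$ a vertex, cutting an edge or a rectangle in two if necessary.

Otherwise, temporarily split each edge at the minimum of $h$ and search downhill from the peaks. Reject if a descent can enter the interior of a rectangle, or if the set reached is not a path. Keep only the subdivisions that lie on this path $P$. Compute the vectors $z_0,z_L$ by (1), and reject unless $\|z_0-z_L\|=L$.

Lemma 7 justifies all these rejections. The vectors $z_0,z_L$ also give the pair $aa'$ of Lemma 6.

**3. Attach $D$.** Let there be $r$ peaks. They are the local maxima of $H$ when $r>0$. Use $\ell_1$ coordinates with origin at the top of the stem and axes along the graph of $G$. The peaks become points $(\xi_i,\eta_i)$ with

$$0<\xi_1<\dots<\xi_r,\qquad \eta_1>\dots>\eta_r>\eta_{r+1}:=0.$$

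Cut the staircase into the $r$ rectangles

$$[0,\xi_1]\times[0,\eta_1]\qquad\text{and}\qquad[\xi_1,\xi_i]\times[\eta_{i+1},\eta_i]\quad(2\le i\le r).$$

The $i$th rectangle lies below the $i$th peak. So a site $x_i$ that is tight with $s$ at that peak is tight with $s$ throughout the rectangle. Give the rectangle the frame $a,a',s,x_i$.

If $\lambda>0$, the stem is a bridge. It lies below every point of $P$, so it is framed by $s$ and any site tight with $s$ on $P$. By Lemma 6, we now have a complex for $T'$.

**4. Test planarity.** The *link* of a vertex is the graph with a node for each incident edge and an arc for each incident rectangle. Accept if and only if every link is a single cycle or a disjoint union of paths.

If this fails, the complex contains three rectangles on one edge, or a disc with something more attached at an interior point. Neither embeds in the plane.

If it holds, split each vertex into one copy for each component of its link. The resulting pieces are segments and compact surfaces. Since $T'$ is contractible, the surfaces are discs and the pieces are joined in a tree pattern. They are joined at boundary points, so they can be drawn in the plane one after another.

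**Size and time.** Give weight 3 to each bridge, weight 1 to each edge on exactly one rectangle, and weight 0 to all other edges. Consider a successful insertion with $r$ peaks.

The peaks are old vertices, so $P$ contains at least $r-1$ whole old edges. Each of these loses weight: a bridge becomes at most two edges of weight 1, and an edge of weight 1 becomes interior. The only gains come from the two ends of $P$, the stem, at most three edges along the graph of $G$, and the single cut in step 2. They total $O(1)$.

The total weight is nonnegative, so the values of $r$ over the first $n$ insertions sum to $O(n)$. Each insertion adds $O(r+1)$ cells, so the complex always has $O(n)$ cells. Each of the four steps takes time linear in this size. This proves (A). ∎

## 6. The Manhattan plane: proof of (B)

By (F2), $X$ can embed in $\ell_1^2$ only if $T(X)$ is planar. So suppose we have its complex $K$.

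Fix sites $W,E,S,N$, not necessarily distinct. Call a red–blue colouring of the edges *valid* if:

* in each rectangle, two opposite sides are red and the other two are blue;
* each red edge has ends $u,v$ with $v(W)-u(W)=u(E)-v(E)=\|u-v\|$;
* each blue edge satisfies the same condition with $S,N$ in place of $W,E$.

These are $O(n)$ constraints of the forms "same colour", "different colours" and "not this colour". A graph search finds a valid colouring, or shows that none exists, in $O(n)$ time.

**Lemma 8.** *Any valid colouring yields an isometric embedding of $X$ in $\ell_1^2$ in $O(n)$ time. Conversely, a valid colouring exists if $W,E,S,N$ are leftmost, rightmost, lowest and highest sites in some embedding.*

*Proof.* Take a valid colouring. Along a red side of a rectangle, the convex functions $z(W)$ and $z(E)$ have constant sum, so both are affine. By separability, throughout the rectangle one direction parallel to that side approaches $E$ and recedes from $W$. Call it *east*. Define east on red bridges, and *north* for blue, in the same way.

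This maps each cell to the plane up to translation, consistently along shared edges. Since $K$ is simply connected, these maps combine into a map $\varphi:K\to\ell_1^2$. A graph search computes $\varphi$ on the vertices. Every direction now has a colour, and directions that meet have different colours.

To prove that $\varphi$ is isometric on $X$, it suffices to show that a geodesic from a site $y$ to a site $x$ never makes two opposite moves. By symmetry, suppose it moves east through a point $p$ and later west through a point $q$.

Along the geodesic, $z(y)+z(W)$ is nondecreasing, and it strictly increases at $p$. Likewise $z(x)+z(W)$ is nonincreasing, and it strictly decreases at $q$. So from $p$ to $q$, the site $W$ is tight with neither $x$ nor $y$, while $xy$ is tight. Hence $W$ lies in exactly two directions, $C_x\ni x$ and $C_y\ni y$, and these have different colours.

The direction $C_x$ equals or meets the forward direction. By sliding, it keeps its colour for a short time forwards. Similarly, $C_y$ keeps its colour for a short time backwards. So both colours are locally constant, and hence constant, from $p$ to $q$. But $C_y$ is red at $p$ and $C_x$ is red at $q$, a contradiction.

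For the converse, extend the given embedding to $K$ by (F2). In a rectangle, each pair of opposite corners lies metrically between the other pair. So the two pairs have the same bounding box in the plane, and the image of the rectangle is axis-parallel.

Colour an edge red if its ends have different abscissae, and blue otherwise. Let $uv$ be red, with $u$ to the left of $v$. By (F3), $u$ lies between $v$ and some site, so $W$ is weakly left of $u$. Likewise $E$ is weakly right of $v$. For a horizontal edge this gives the required equalities. It also gives them for a bridge, since along a bridge each coordinate changes by plus or minus the length. Blue edges are vertical, and the same argument applies. ∎

It remains to find the four extreme sites.

**Lemma 9.** *A point $x\in\ell_1^2$ lies in the bounding box of a finite set $Q$ if and only if it lies metrically between two points of $Q$.*

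*Proof.* The "if" part is clear. Conversely, let $W,E,S,N$ be extreme points of $Q$, and let $x$ lie in the box. If $x$ is not between $W$ and $E$, then both are above $x$ or both are below it. Say both are above. Then $x$ is between $S$ and one of them. ∎

Keep a set $Q$ of at most four extreme sites of the current embedding of $X$. The criterion in Lemma 9 depends only on distances, so $X$ lies in the bounding box of $Q$ in *every* embedding.

When $s$ arrives, the extreme sites of any embedding of $X\cup\{s\}$ can therefore be chosen from $Q\cup\{s\}$. Update the complex by (A), and apply Lemma 8 to each of the at most $5^4$ quadruples from this set. If none has a valid colouring, then neither $X\cup\{s\}$ nor any superset embeds. Otherwise we obtain an embedding and a new set $Q$. The time is $O(n)$, which proves (B). ∎
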